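\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\Ricci}{Ricci}
\newcommand{\B}[3]{{}^{#1}\!B_{#2}(#3)}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[A short proof of Simon's local estimates]{A short proof of Simon's local estimates for Ricci flow in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Simon showed that a complete three dimensional Ricci flow of bounded curvature smooths out, for a definite time, any non-collapsed ball whose sectional curvature is initially bounded from below. We give a short proof. Like earlier proofs, it uses two theorems of Perelman, on pseudolocality and on the volume growth of ancient solutions. The rest consists of one barrier, one application of Brouwer's theorem and one smooth limit. We need no Alexandrov or Cheeger--Colding theory, no iterated point picking, and no preliminary estimate for the scalar curvature.
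\end{abstract}

\maketitle

\section{Introduction}
Throughout, a \emph{solution} is a smooth family $(M^3,g(t))_{t\in[0,T)}$ of complete metrics on a connected manifold without boundary which satisfies R.~Hamilton's equation \cite{HaThree}
$$\frac{\partial}{\partial t}g=-2\Ricci(g)$$
and has $\sup_{M\times[0,T)}|\Riem|<\infty$. None of our constants depend on this supremum.

G.~Perelman's Pseudolocality Theorem \cite[Section 10]{Per} controls a solution near a ball which is initially almost Euclidean. In \cite{Sim}, M.~Simon proved that in dimension three arbitrary lower bounds on sectional curvature and volume are enough. Simon and P.~Topping \cite{ST} later proved the corresponding theorem for Ricci curvature, and R.~Hochard \cite{Hoch} independently obtained related estimates. Our aim is to give a simpler proof of the main theorem of \cite{Sim}.

\begin{notation}
We write $d_t$ for the distance of $g(t)$ and $\B trx$ for its open balls. The volume of a ball is measured in the metric which defines it. $R$ is the scalar curvature, $\sec$ is the sectional curvature, and $\Box=\frac{\partial}{\partial t}-\Delta_{g(t)}$. The eigenvalues of the curvature operator are $\lambda\geq\mu\geq\nu$, normalised so that $R=\lambda+\mu+\nu$. Thus $\nu$ is twice the least sectional curvature.
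\end{notation}

\begin{theorem}[Simon]\label{main}
For $v_0>0$ and $0<\alpha<1$ there are $N=N(v_0,\alpha)$ and $\tilde v_0=\tilde v_0(v_0)>0$ with the following property. Suppose that a solution satisfies, for some $p_0\in M$ and $r>0$,
\begin{itemize}
\item $\vol(\B0r{p_0})\geq v_0r^3$ and
\item $\sec(g(0))\geq -r^{-2}$ on $\B0r{p_0}$.
\end{itemize}
Then, for all $t\in(0,T)$ with $t\leq r^2/N^2$,
\begin{itemize}
\item[(a)] $\vol(\B tr{p_0})\geq\tilde v_0r^3$,
\item[(b)] $\sec(g(t))\geq -N^2/r^2$ on $\B t{r(1-\alpha)}{p_0}$,
\item[(c)] $|\Riem(g(t))|\leq N^2/t$ on $\B t{r(1-\alpha)}{p_0}$.
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{Sim} the lower bounds are written for $\nu$. The hypothesis there implies ours, and the factor two in (b) is absorbed by $N$.
\end{remark}

We deduce Theorem \ref{main} from the next result, which also contains the second theorem in the introduction of \cite{Sim}.

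\begin{theorem}\label{second}
For $v>0$ there are positive constants $\Lambda,N_1,w$, depending only on $v$, with the following property. Suppose that a solution satisfies
\begin{itemize}
\item $\vol(\B0sx)\geq vs^3$ whenever $d_0(p_0,x)+s\leq r$, and
\item $\sec(g(0))\geq-r^{-2}$ on $\B0r{p_0}$.
\end{itemize}
If $t\in(0,T)$ and $\rho:=r-d_t(p_0,x)\geq N_1\sqrt t$, then
$$\vol(\B t{\rho/2}x)\geq w(\rho/2)^3,\qquad \sec(x,t)\geq-\frac{60\Lambda}{\rho^2},\qquad |\Riem(x,t)|\leq\frac\Lambda t.$$
\end{theorem}

\section{Comments on the proof, and the results it uses}\label{comments}

Suppose that $|\Riem|\leq\Lambda/t$ holds on a ball up to a small time $s$. We show that the lower bounds on curvature and volume persist until time $s$. If $\Lambda$ is large, they force the curvature near the centre to be a small fraction of $\Lambda/s$. Pseudolocality then carries the bound $\Lambda/t$ a little beyond $s$. This circle of ideas is that of \cite{Sim} and \cite{ST}, the works closest to this one. Giving up a distance proportional to $\sqrt t$ in order to gain a fixed factor in time is also the method of \cite{Hoch} and \cite{ST2}. The proof becomes shorter for three reasons.

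(i) \emph{The volume bound is a static fact.} In \cite{Sim} it comes from a continuity argument and the dimension theory of Alexandrov spaces, including a local version of the Globalisation Theorem. In \cite[Lemma 2.3]{ST} it has a separate proof which stands in for Cheeger--Colding theory. We use Theorem \ref{volthm}: \emph{any} metric whose distances are close to the initial ones has a definite volume, whatever its curvature. The proof writes down a $1$-Lipschitz map which covers a Euclidean ball.

(ii) \emph{The curvature only has to improve by a fixed factor.} Both \cite{Sim} and \cite{ST} rest on a separate theorem, proved by point picking, which derives $|\Riem|\leq C/t$ from lower bounds alone. But pseudolocality loses a factor which depends only on the volume ratio, and by (i) this ratio is independent of $\Lambda$. So it suffices to improve $\Lambda$ to $o(\Lambda)$. For this we rescale by $\Lambda/s$ at the given point, where the bound needed to take a limit is already part of the hypothesis. We work on balls of time zero, so no analysis of points near a moving boundary is required.

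(iii) \emph{The lower curvature bound is a linear estimate.} The functions $\nu$ and $R$ both satisfy $\Box f\geq\lambda f$. This lets us estimate $\nu+4tR$ in one step with an explicit barrier. The idea of adding a multiple of $tR$ is Simon's \cite{SimThree,SimSmoo}. The barrier argument proves a case of the local maximum principle of M.-C.~Lee and L.-F.~Tam \cite{LT}, which was recently sharpened by L.~Flower \cite{Fl}.

Theorem \ref{volthm} needs sectional curvature, and we do not reprove the Ricci curvature version in \cite{ST}.

We now state the results which we quote. The first is the Pseudolocality Theorem in the form proved by P.~Lu.

\begin{theorem}[{\cite[10.3]{Per}, \cite{Lu}}]\label{pseudo}
For $w>0$ there is $\ep=\ep(w)\in(0,1)$ with the following property. If a solution has $|\Riem(\cdot,s)|\leq\rho^{-2}$ on $\B s\rho x$ and $\vol(\B s\rho x)\geq w\rho^3$, then $|\Riem(x,t)|\leq(\ep\rho)^{-2}$ for all $t\in[s,s+(\ep\rho)^2]$ with $t<T$.
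\end{theorem}

\begin{theorem}[{\cite[11.4]{Per}; see also \cite{KL}}]\label{ancient}
Let $(M^3,g(t))_{t\in(-\infty,0]}$ be a complete Ricci flow with bounded non-negative sectional curvature. If $\vol(\B0\rho x)\geq w\rho^3$ for some $x$, some $w>0$ and all $\rho>0$, then the flow is flat.
\end{theorem}

We also use the following standard facts. Differential inequalities for non-smooth functions are meant in the barrier sense.
\begin{itemize}
\item[(F1)] If $\Ricci\leq2\kappa$ along a minimising unit speed geodesic $\gamma$, then $\int_\gamma\Ricci(\gamma',\gamma')\leq7\sqrt\kappa$. If $\Ricci(g(t))\leq2\kappa$ on $\B t{1/\sqrt\kappa}x$, then $\Box\, d_t(x,\cdot)\geq-4\sqrt\kappa$ outside this ball. See \cite[Section 17]{HaForm} and \cite[8.3]{Per}.
\item[(F2)] $\Box\nu\geq\nu^2+\lambda\mu$ and $\Box R=2|\Ricci|^2=\lambda R+\mu^2+\mu\nu+\nu^2$. See \cite{HaFour}.
\item[(F3)] Let $(M_i,g_i(t),x_i)_{t\in[-T_i,0]}$ be complete Ricci flows with $|\Riem|\leq2$ on $\B0{r_i}{x_i}\times[-T_i,0]$ and $\vol(\B01{x_i})\geq w>0$, where $r_i,T_i\to\infty$. Then a subsequence converges smoothly, in the pointed sense, to a complete Ricci flow on $(-\infty,0]$. See \cite{HaComp} and \cite[Appendix E]{KL}.
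\item[(F4)] If $\sec\geq-r^{-2}$ on $B_r(x)$ and $\rho\leq r$, then, by Bishop--Gromov, $\rho^{-3}\vol B_\rho(x)\geq\frac12r^{-3}\vol B_r(x)$.
\end{itemize}

Perelman states Theorem \ref{ancient} for flows which are non-collapsed at all scales. This is automatic here. For $t<0$ we have $d_t\leq d_0+C|t|$ by (F1), and $\vol_{g(t)}\geq\vol_{g(0)}$. So by Bishop--Gromov every ball of radius $\rho$, at every time, has volume at least $w\rho^3$.

\section{Some local estimates}\label{local}

Let $\Lambda\geq1$ and $0<S<T$. We call a ball $\B0rx$ in a solution \emph{$\Lambda$-controlled up to time $S$} if
$$\sec(g(0))\geq-r^{-2}\ \text{ on }\B0rx,\qquad|\Riem|\leq\Lambda/t\ \text{ on }\B0rx\times(0,S].$$
This property is invariant under scaling. It passes to every ball $\B0{r'}y$ with $d_0(x,y)+r'\leq r$. The first lemma is well known; compare \cite[Corollary 3.3]{ST}.

\begin{lemma}\label{dist}
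If $\B0rx$ is $\Lambda$-controlled up to time $S$, then for all $y\in M$ and $t\leq S$,
$$d_t(x,y)\geq\min\{d_0(x,y),r\}-14\sqrt{\Lambda t}.$$
\end{lemma}

\begin{proof}
Let $\rho=\min\{d_0(x,y),r\}$, and let $f(t)$ be the $g(t)$-distance from $x$ to $M\setminus\B0\rho x$. This is a Lipschitz function. At time $t$ it is realised by a minimising geodesic $\gamma$ in the closure of $\B0\rho x$, and at all other times it is at most the length of $\gamma$. Hence, by (F1), $f'(t)=-\int_\gamma\Ricci(\gamma',\gamma')\geq-7\sqrt{\Lambda/t}$ for almost every $t$. Integrate, using $f(0)=\rho$ and $f(t)\leq d_t(x,y)$.
\end{proof}

Next we show that the lower curvature bound persists.

\begin{lemma}\label{lower}
There is $\tau_1=\tau_1(\Lambda)\in(0,\frac1{900\Lambda}]$ with the following property. If $\B0rx$ is $\Lambda$-controlled up to time $S\leq\tau_1r^2$, then $\sec(x,t)\geq-15\Lambda r^{-2}$ for all $t\leq S$.
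\end{lemma}

\begin{proof}
Scale so that $r=1$. If $\lambda\geq0$ then $\lambda\mu\geq\lambda\nu$, and if $\lambda<0$ then $\lambda\mu>0$ and $\nu^2\geq\lambda\nu$. So (F2) gives
$$\Box\nu\geq\lambda\nu,\qquad\Box R\geq\lambda R.$$
On $\B01x\times[0,S]$ define
$$u=-\nu-4tR-a,\qquad\text{where } a=3+252\Lambda t\in[3,4].$$
At time zero $\nu\geq-2$, so $u<0$. At later times $|\lambda|,|\nu|\leq2\Lambda/t$ and $|R|\leq6\Lambda/t$, so
\begin{equation}\label{ubounds}
tu\leq26\Lambda,\qquad-\nu\leq u+28\Lambda.
\end{equation}
From $\lambda\leq R-2\nu$ and $R\geq3\nu$ we get $a\lambda-4R\leq(12-a)(-\nu)$. Therefore, wherever $u>0$,
$$\Box u\leq\lambda u+a\lambda-4R-252\Lambda\leq\lambda u+9(u+28\Lambda)-252\Lambda\leq\frac{11\Lambda}tu,$$
and so
\begin{equation}\label{sub}
\Box(tu)\leq\frac{12\Lambda}t\,(tu)\qquad\text{wherever }u>0.
\end{equation}

By Lemma \ref{dist}, the compact set $\Omega=\{(y,t):0\leq t\leq S,\ d_t(x,y)\leq\frac12\}$ lies in $\B01x\times[0,S]$. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $[0,\frac14]$ and $\chi(\frac12)=1$, and let $\varphi(y,t)=\chi(d_t(x,y))$. For $t>0$ define
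$$b=27\Lambda\exp\Big(A-\frac{1-\varphi}{\sqrt t}\Big),$$
where $A$ is a constant. Since $\sqrt{t/\Lambda}<\frac14$, we may use (F1) with $\kappa=\Lambda/t$. It gives a universal constant $C$ such that, on $\Omega$,
\begin{equation}\label{super}
\Box b=b\Big(\frac{1-\varphi}{2t^{3/2}}+\frac{\Box\varphi}{\sqrt t}-\frac{|\nabla\varphi|^2}t\Big)\geq\frac bt\Big(\frac{1-\varphi}{2\sqrt t}-C\Lambda\Big).
\end{equation}
Choose $A=2(C+13)\Lambda$.

For small $t>0$ we have $tu<0<b$ on $\Omega$. Suppose there is a first time at which $tu=b$ at some point of $\Omega$. At this point $b\leq26\Lambda$ by \eqref{ubounds}, so $(1-\varphi)/\sqrt t>A$. In particular $\varphi<1$, so the point is not on the lateral boundary of $\Omega$. Moreover \eqref{sub} and \eqref{super} give $\Box(tu-b)\leq-\Lambda b/t<0$ there, which is impossible at a first zero of $tu-b$.

Hence $tu<b$ on $\Omega$ for all $t>0$. At the centre this gives $u(x,t)\leq27\Lambda t^{-1}e^{A-1/\sqrt t}\leq1$, if $\tau_1(\Lambda)$ is small enough. By \eqref{ubounds}, $\nu(x,t)\geq-29\Lambda$.
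\end{proof}

In the next lemma it is important that $w$ does not depend on $\Lambda$.

\begin{lemma}\label{volume}
For $v>0$ there are $w=w(v)>0$ and $\tau_2=\tau_2(v,\Lambda)\in(0,\tau_1/4]$ with the following property. If $\B0rx$ is $\Lambda$-controlled up to time $S\leq\tau_2r^2$ and has volume at least $vr^3$, then $\vol(\B trx)\geq wr^3$ for all $t\leq S$.
\end{lemma}

\begin{proof}
Scale so that $r=1$. As $S\leq\tau_1/4$, Lemma \ref{lower} applied to balls of radius $\frac12$ gives
\begin{equation}\label{half}
\sec\geq-60\Lambda\qquad\text{on }\B0{1/2}x\times[0,S].
\end{equation}
Let $y,z\in U:=\B0{1/4}x$. A minimising $g(0)$-geodesic from $y$ to $z$ lies in $\B0{1/2}x$. So \eqref{half}, and Lemma \ref{dist} for the ball $\B0{1/2}y$, show that
$$d_0(y,z)-14\sqrt{\Lambda t}\leq d_t(y,z)\leq e^{120\Lambda t}d_0(y,z).$$
Let $\eta=\eta(v)<\frac14$ be the constant of Theorem \ref{volthm}. If $\tau_2$ is small enough, then $|d_t-d_0|\leq\eta$ on $U\times U$. Hence $U\subseteq\B t1x$ and $\vol_{g(t)}(U)\geq\eta^3=:w$.
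\end{proof}

The last lemma improves the curvature bound by any prescribed factor $D^2$.

\begin{lemma}\label{improve}
Let $v>0$ and $w_1=\frac12w(v/2)$. For every $D\geq1$ there are $\Lambda\geq D^2$ and $\tau_3>0$, depending only on $v$ and $D$, with the following property. Suppose $\B0rx$ is $\Lambda$-controlled up to time $s\leq\tau_3r^2$ and has volume at least $vr^3$. Then, for $\rho=D\sqrt{s/\Lambda}$,
$$|\Riem(\cdot,s)|\leq\rho^{-2}\ \text{ on }\B s\rho x,\qquad\vol(\B s\rho x)\geq w_1\rho^3.$$
\end{lemma}

\begin{proof}
Scale so that $r=1$. For any $\Lambda\geq D^2$ set $r'=1/(8\sqrt\Lambda)$ and $\tau_3=\tau_2(v/2,\Lambda)\,r'^2$. Lemma \ref{dist} gives $\B s{r'}x\subseteq\B0{1/2}x$. By \eqref{half}, $\sec\geq-r'^{-2}$ on this set at all times up to $s$. By (F4), the ball $\B0{r'}x$ has volume at least $\frac v2r'^3$, so Lemma \ref{volume} gives $\vol(\B s{r'}x)\geq2w_1r'^3$.

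Let $\hat g(t)=\frac\Lambda s\,g(s+\frac s\Lambda t)$, and let $\hat B_\ell$ be the $\hat g(0)$-ball of radius $\ell$ about $x$. Since $s\leq r'^2$, these estimates, (F4) and the bound $\Lambda/t$ give
\begin{gather*}
|\Riem(\hat g)|\leq2\quad\text{and}\quad\sec(\hat g)\geq-1/\Lambda\qquad\text{on }\hat B_{\sqrt\Lambda}\times[-\Lambda/2,0],\\
\vol(\hat B_\ell)\geq w_1\ell^3\qquad\text{for all }\ell\leq\sqrt\Lambda.
\end{gather*}
Taking $\ell=D$ proves the claim about the volume.

It remains to show that $|\Riem(\hat g(0))|\leq D^{-2}$ on $\hat B_D$, if $\Lambda=\Lambda(v,D)$ is large enough. Otherwise there is a sequence of counterexamples with $\Lambda\to\infty$. By (F3), a subsequence converges to a complete, non-flat Ricci flow on $(-\infty,0]$. The limit has bounded non-negative curvature, and $\vol(\hat B_\ell)\geq w_1\ell^3$ for all $\ell$. This contradicts Theorem \ref{ancient}.
\end{proof}

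\section{Proof of Theorem \ref{second}}

Scale so that $r=1$. Let $w=w(v)$ and $w_1$ be as in Lemmas \ref{volume} and \ref{improve}. Take $\ep=\ep(w_1)$ from Theorem \ref{pseudo}, and then $\Lambda\geq4$ and $\tau_3$ from Lemma \ref{improve} with $D=2/\ep$. Set
$$\theta=\frac1{1+4/\Lambda}\in[\tfrac12,1),\qquad L=\frac1{(1-\sqrt\theta)\sqrt{\tau_3}}.$$
All of these constants depend only on $v$.

\medskip\noindent
{\bf Step 1.} We show that $t|\Riem(x,t)|<\Lambda$ on
$$W=\{(x,t)\in M\times[0,T):d_0(p_0,x)+L\sqrt t\leq1\}.$$
Suppose not. By compactness, there is a point $(x,t)\in W$ at which this fails with $t>0$ as small as possible. Let
$$s=\theta t,\qquad r_0=L(\sqrt t-\sqrt s)=\sqrt{t/\tau_3}.$$
Then $d_0(p_0,x)+r_0+L\sqrt s\leq1$, so $\B0{r_0}x\times[0,s]\subseteq W$. Since $s<t$, the ball $\B0{r_0}x$ is $\Lambda$-controlled up to time $s\leq\tau_3r_0^2$. Its volume is at least $vr_0^3$.

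By Lemma \ref{improve}, the hypotheses of Theorem \ref{pseudo} hold at time $s$, with $(\ep\rho)^2=4s/\Lambda=t-s$. Therefore
$$|\Riem(x,t)|\leq\frac\Lambda{4s}\leq\frac\Lambda{2t},$$
which contradicts the choice of $(x,t)$.

\medskip\noindent
{\bf Step 2.} Let $N_1=2\max\{L+14\sqrt\Lambda,\ \tau_2(v,\Lambda)^{-1/2}\}$, and suppose that $t\in(0,T)$ and $\rho=1-d_t(p_0,x)\geq N_1\sqrt t$. By Step 1, the ball $\B0{1-L\sqrt t}{p_0}$ is $\Lambda$-controlled up to time $t$. Lemma \ref{dist} gives
$$\min\{d_0(p_0,x),\,1-L\sqrt t\}\leq1-\rho+14\sqrt{\Lambda t}\leq1-L\sqrt t-\rho/2.$$
Hence $d_0(p_0,x)+\rho/2\leq1-L\sqrt t$. So $\B0{\rho/2}x$ is $\Lambda$-controlled up to time $t\leq\tau_2(\rho/2)^2$, and has volume at least $v(\rho/2)^3$. In particular $|\Riem(x,t)|\leq\Lambda/t$. The other two estimates follow from Lemmas \ref{lower} and \ref{volume}.\qed

\section{Proof of Theorem \ref{main}}

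Scale so that $r=1$. Let $a=\alpha/4$ and $k=\lceil1/a\rceil$. Given $x\in\B0{1-2a}{p_0}$, choose points $p_0=x_0,x_1,\dots,x_k=x$ along a minimising $g(0)$-geodesic, with consecutive distances at most $a$. The balls $\B0{2a}{x_j}$ lie in $\B01{p_0}$, so (F4) gives
$$\vol(\B0a{x_{j+1}})\geq\tfrac1{16}\vol(\B0{2a}{x_{j+1}})\geq\tfrac1{16}\vol(\B0a{x_j}).$$
Thus $\vol(\B0ax)\geq v:=16^{-k}v_0a^3/2$. Using (F4) once more, $\vol(\B0sx)\geq vs^3$ for all $s\leq1$.

Theorem \ref{second} therefore applies with radius $1-\alpha/2$ and $v=v(v_0,\alpha)$. Points of $\B t{1-\alpha}{p_0}$ have $\rho\geq\alpha/2$. So for $t\leq\alpha^2/(4N_1^2)$ we have $\sec\geq-240\Lambda/\alpha^2$ and $|\Riem|\leq\Lambda/t$ on this ball.

The same argument with $\alpha=\frac12$ and $x=p_0$ gives $\vol(\B t1{p_0})\geq\tilde v_0(v_0)>0$, up to a time which depends only on $v_0$. Choosing $N=N(v_0,\alpha)$ large enough, we obtain (a), (b) and (c).\qed

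\appendix
\section{Volume of metrics with nearby distance functions}

Bounding volume from below by distance functions and degree is an idea of A.~Besicovitch \cite{Bes}. The pairs of opposite points used below are a variant of the strainers of \cite{BGP}. Averaging over the geodesic flow and degree arguments also occur in T.~Colding's proof of volume convergence \cite{Col}. No result of these papers is needed.

\begin{theorem}\label{volthm}
For $v>0$ there is $\eta=\eta(v)\in(0,\frac14)$ with the following property. Let $(M^3,g)$ be complete, with $\sec\geq-1$ on $B_1(p)$ and $\vol B_1(p)\geq v$, and let $U=B_{1/4}(p)$. If $h$ is any Riemannian metric on $M$ with $|d_h-d_g|\leq\eta$ on $U\times U$, then $\vol_h(U)\geq\eta^3$.
\end{theorem}

\begin{proof}
Balls, geodesics and inner products refer to $g$, and $\sigma$ is the uniform probability measure on a unit tangent sphere. We may assume $v\leq1$. By (F4), $\vol B_{1/8}(p)\geq v_1:=v/1024$. Fix $a=a(v)\in(0,\frac1{16}]$ with $9(2a)^3\leq v_1/2$, and set
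$$m=v_1^2/2,\qquad\delta=am^3/24,\qquad\eta=m^3\delta/12.$$

\medskip\noindent
{\bf Step 1.} We find a point which is the midpoint of many minimising geodesics.

For $y\in B_{1/8}(p)$, let $E_y$ be the set of unit vectors at $y$ whose geodesics minimise on $[0,2a]$. Every point of $B_{1/4}(y)\setminus B_{2a}(y)$ is reached by a minimising geodesic with initial direction in $E_y$. Along minimising geodesics in $B_1(p)$, the volume element in polar coordinates is at most $4\pi\sinh^2\!s\,ds\,d\sigma\leq27s^2\,ds\,d\sigma$ for $s\leq1$. Hence
$$v_1\leq\vol B_{1/4}(y)\leq9(2a)^3+\sigma(E_y),$$
and so $\sigma(E_y)\geq v_1/2$. The union of the sets $E_y$ therefore has Liouville measure at least $m$.

The geodesic flow for time $a$ preserves this measure. It moves the union into the unit tangent bundle of $B_{3/16}(p)$, a ball of volume less than one. By Fubini's theorem there are $x\in B_{3/16}(p)$ and a set $E$ of unit vectors at $x$ such that $\sigma(E)\geq m$ and
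$$d_g(q_e^+,q_e^-)=2a\quad\text{for all }e\in E,\qquad\text{where }q_e^\pm=\exp_x(\pm ae)\in U.$$

\medskip\noindent
{\bf Step 2.} We show that the distances to the points $q_e^+$ are almost linear near $x$.

Let $e\in E$, and let $\xi\in T_xM$ have $|\xi|\leq\delta$. The geodesic $s\mapsto\exp_x(s\xi)$, $0\leq s\leq1$, stays in $U$ and at distance at least $a/2$ from $q_e^\pm$. Along it, Hessian comparison in $B_1(p)$ gives $\nabla^2d_g(q_e^\pm,\cdot)\leq\coth(a/2)\leq4/a$ in the barrier sense. The gradient of $d_g(q_e^\pm,\cdot)$ at $x$ is $\mp e$, and $2\delta^2/a=\eta$. Thus
$$d_g(q_e^\pm,\exp_x\xi)\leq a\mp\langle e,\xi\rangle+\eta.$$
By the triangle inequality, the two left hand sides add up to at least $2a$. So we also have $d_g(q_e^+,\exp_x\xi)\geq a-\langle e,\xi\rangle-\eta$. Passing from $g$ to $h$, we get
\begin{equation}\label{linear}
\big|a-d_h(q_e^+,\exp_x\xi)-\langle e,\xi\rangle\big|\leq2\eta.
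\end{equation}

\medskip\noindent
{\bf Step 3.} Define a $1$-Lipschitz map $\Phi:(U,d_h)\to T_xM$ by
$$\Phi(y)=\int_E\big(a-d_h(q_e^+,y)\big)\,e\,d\sigma(e).$$
Let $|\xi|=\delta$. With respect to $\sigma$, the function $|\langle e,\xi\rangle|$ is uniformly distributed on $[0,\delta]$. Therefore
$$\int_E\langle e,\xi\rangle^2\,d\sigma\geq\delta^2\int_0^ms^2\,ds=4\eta\delta,$$
and \eqref{linear} gives $\langle\Phi(\exp_x\xi),\xi\rangle\geq2\eta\delta$.

For any $z\in T_xM$ with $|z|\leq\eta$, the continuous vector field $\xi\mapsto\Phi(\exp_x\xi)-z$ thus points strictly outwards along the sphere $|\xi|=\delta$. By Brouwer's theorem it vanishes somewhere inside. So $\Phi(U)$ contains a Euclidean ball of radius $\eta$. A $1$-Lipschitz map does not increase three dimensional Hausdorff measure, and hence $\vol_h(U)\geq\frac{4\pi}3\eta^3\geq\eta^3$.
\end{proof}

\end{document}
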